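# A note on isolated generators in knot Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni proved that knot Floer homology determines the maximal Euler characteristic of a Seifert surface for any link in a homology 3–sphere. We give an elementary proof. When the link complement is irreducible, we build a Heegaard diagram in which some generator at an extreme filtration level is neither entered nor left by any nonnegative domain. The construction uses only classical 3–manifold topology, and no holomorphic disk has to be counted.

## 1 Introduction

Knot Floer homology, due to Ozsváth–Szabó [OS1] and Rasmussen [Ra], vanishes at filtration levels above the genus of the knot. Ozsváth and Szabó [OS2] showed that this bound is sharp in $S^3$, and Ni extended their result as follows.

**Theorem 1.1** (Ni [N1]). *Let $Z$ be a closed 3–manifold with $H_1(Z)=0$, and let $L\subset Z$ be an oriented link with $|L|$ components. Write $\chi(L)$ for the largest Euler characteristic of a Seifert surface for $L$. Then*
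$$\max\{\,i \mid \widehat{HFK}(Z,L,i)\neq0\,\}=\frac{|L|-\chi(L)}2 .$$
*In particular, $L$ is trivial if and only if this maximum is $0$.*

The proofs in [OS2, N1] pass through taut foliations, contact structures and symplectic 4–manifolds. The simplest proof we know of in the literature is that of Juhász [J2], which rests on two substantial results. One is Gabai's theorem on the existence of sutured manifold hierarchies [Ga, Theorem 4.2]. The other is the decomposition formula for sutured Floer homology. Juhász proved this formula using nice diagrams, and later proofs use partial open books [HKM], neck stretching [GW] or bordered Floer homology [Za].

We quote neither result. In place of the decomposition formula, we follow a single generator and show that it stays *isolated*, meaning that no nonzero nonnegative domain begins or ends at it. This is a combinatorial property, so there are no moduli spaces to compare. The hierarchy we need comes from two short inductions, each on one integer. The only inputs are the basic properties of knot Floer homology, the loop theorem, and the finiteness theorems of Kneser and Haken.

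**Remark 1.2.** Much of our method is borrowed.

- The overall plan is Juhász's. The gluing in Section 3 reverses his operation on surface diagrams. Good surfaces, the count of coordinates in $P$ and the grading computation are also adapted from [J2].
- Our finger moves are the ones used for admissibility in [J1]. Ni used winding for a related purpose in [N2].
- Alfieri and Tsang [AT] found generators that no holomorphic disk enters or leaves, in diagrams coming from veering branched surfaces.
- Section 4 is a streamlined special case of Gabai's theory. Adding many copies of the sutures and measuring complexity with disks are ideas from [Ga]. The cut-and-paste arguments are Thurston's [Th], and the additivity of the index is Scharlemann's [Sc].

What we add is the observation that isolation survives gluing, together with a short form of the inductions. We do not recover the full decomposition formula.

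Section 2 collects background. In Section 3 we show how to undo a decomposition while keeping a generator isolated. In Section 4 we find isolated generators for taut sutured manifolds in $Z$. Theorem 1.1 is deduced in Section 5.

## 2 Preliminaries

### 2.1 Surfaces and sutured manifolds

All 3–manifolds $M$ are compact and oriented. A *surface* in $M$ is oriented and properly embedded, and has no closed components unless we say otherwise. Seifert surfaces have no closed components either.

A *curve system* is an oriented closed 1–manifold in $\partial M$. For transverse curve systems or surfaces, $+$ denotes the oriented cut-and-paste sum. The sum $S+T$ may have closed components, and it satisfies $\chi(S+T)=\chi(S)+\chi(T)$.

We use three standard facts; see [He] for the first two.

**(T1)** Incompressible surfaces, closed or not, are $\pi_1$–injective. If $M$ is irreducible, two of them can be isotoped rel boundary so that no circle of intersection bounds a disk in either.

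**(T2)** If $M$ is irreducible, there is a largest number $h(M)$ of disjoint, pairwise non-parallel, closed connected incompressible surfaces of positive genus in $M$.

**(T3)** If $M\subset Z$, then $\partial\colon H_2(M,\partial M)\to H_1(\partial M)$ is injective. Indeed, this map is Poincaré dual to $H^1(M)\to H^1(\partial M)$, which is injective by the Mayer–Vietoris sequence.

A *sutured manifold* $(M,\gamma)$ is a 3–manifold without closed components, together with a curve system $\gamma$. We require that $\gamma$ meet every component of $\partial M$, and that it divide $\partial M$ into a part $R_+$ on its left and a part $R_-$ on its right. We orient $R_\pm$ so that $\partial R_\pm=\gamma$.

A surface $S$ is *good* if $\partial S$ is transverse to $\gamma$ and each component of $\partial S$ meets $\gamma$. We then write
$$A=\partial S\cap R_+,\qquad B=\partial S\cap R_-,\qquad V=A\cap B,$$
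so that $A$ and $B$ are unions of arcs.

The *decomposition* along $S$ is the following sutured manifold $(M',\gamma')$. The manifold $M'$ is $M$ cut along $S$. The curve system $\gamma'$ is $\partial S+\gamma$, made disjoint from $\partial S$ by pushing $A$ slightly to its left and $B$ slightly to its right.

Of the two copies of $S$ in $\partial M'$, one, called $S_+$, lies in $R'_+$, and $\gamma'$ runs beside it along $B$. The other, $S_-$, lies in $R'_-$, and $\gamma'$ runs beside it along $A$. We get $R'_+$ by cutting $R_+$ along $A$ and gluing $S$ to one copy of $A$, and similarly for $R'_-$. Hence
$$\chi(R'_\pm)=\chi(R_\pm)+\chi(S).\tag{1}$$

### 2.2 Heegaard diagrams

A *diagram* $(\Sigma,\alpha,\beta)$ for $(M,\gamma)$ presents $M$ as $\Sigma\times[-1,1]$ with 2–handles attached along $\alpha\times\{-1\}$ and $\beta\times\{1\}$, with $\gamma=\partial\Sigma\times\{0\}$; see [J1]. Up to collars, $R_-$ is $\Sigma$ surgered along $\alpha$, and $R_+$ is $\Sigma$ surgered along $\beta$.

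A *generator* is a subset of $\alpha\cap\beta$ with exactly one point on each curve. A *domain* is a locally constant function $D\colon\Sigma-(\alpha\cup\beta)\to\mathbb Z$ that vanishes on $\partial\Sigma$. Regard $D$ as a 2–chain, and let $\partial_\alpha D$ be the part of its boundary lying on $\alpha$. We say that $D$ *joins* the generators $\mathbf x$ and $\mathbf y$ if $\partial(\partial_\alpha D)=\pm(\mathbf y-\mathbf x)$.

**Definition 2.1.** A generator $\mathbf x$ is *isolated* if $0$ is the only nonnegative domain that joins $\mathbf x$ to any generator, including $\mathbf x$ itself.

For example, a ball with one suture has a diagram consisting of a disk with no curves, and the empty generator is isolated. Isolation is clearly preserved by disjoint unions. It is also preserved by stabilization, under which generators and domains correspond bijectively.

### 2.3 Knot Floer homology of knots and links

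Let $K$ be a null-homologous knot in a closed 3–manifold $Y$, with Seifert surface $G$. Let $Y(K)$ be the exterior of $K$, with two oppositely oriented meridians as sutures. Capping off a diagram for $Y(K)$ with two pointed disks gives a doubly pointed diagram for $K$.

If the diagram has an isolated generator $\mathbf x$, then it is admissible, because periodic domains join $\mathbf x$ to itself. So $\widehat{HFK}(Y,K)$ is the homology of a complex with the generators as a basis. The differential counts holomorphic disks, whose domains are nonnegative and nonzero. Therefore *an isolated generator spans a summand $\mathbb Z$ of $\widehat{HFK}(Y,K)$.*

We use the vector field description of the filtration level (see [OS1, Section 2.3], [J1, Section 4] and [J2, Section 3]). Take a gradient-like field on $Y(K)$ which is vertical on $\Sigma\times[-1,1]$ and has one zero in each handle. Cancel its zeros near the trajectories through $\mathbf x$, and call the result $v_{\mathbf x}$. Along the boundary, the meridional direction is a nowhere zero section $\mu$ of $v_{\mathbf x}^\perp$. Up to a sign convention, the level of $\mathbf x$ is half the relative Euler number:
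$$\tfrac12\,\langle e(v_{\mathbf x}^\perp,\mu),[G]\rangle.\tag{2}$$

We need the following properties [OS1, Proposition 3.10, Theorems 5.1 and 7.1].

**(F1)** $\widehat{HFK}(Y,K,i)\cong\widehat{HFK}(Y,K,-i)$.

**(F2)** $\widehat{HFK}(Y,K,i)=0$ for $i>g(G)$.

**(F3)** Over $\mathbb Q$, a connected sum of pairs $(Y,K)$ corresponds to a tensor product, and filtration levels add.

For an unknot, $\widehat{HFK}$ is $\widehat{HF}(Y)$, placed at level $0$. This group has positive rank when $Y$ is $S^2\times S^1$. It also has positive rank when $Y$ is a homology sphere, since its Euler characteristic is then $\pm1$ [OS3].

For a link $L\subset Z$, attach $|L|-1$ tubes $S^2\times I$ to $Z$ with feet on $L$, and band the components together through the tubes. This gives a knot $\kappa(L)$ in a manifold $\kappa(Z)$, and by definition $\widehat{HFK}(Z,L,i)=\widehat{HFK}(\kappa(Z),\kappa(L),i)$ [OS1, Section 2.1]. Adding the bands to a Seifert surface $F$ for $L$ gives a Seifert surface $\kappa(F)$ for $\kappa(L)$, with
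$$g(\kappa(F))=\frac{|L|-\chi(F)}2.\tag{3}$$

**Remark 2.2.** As the notation suggests, the levels do not depend on the Seifert surface $G$ for $\kappa(L)$. The group $H_2(\kappa(Z))$ is spanned by tori, obtained by tubing the spheres $S^2\times\{\mathrm{pt}\}$ along the knot. Twisting along such a torus $T$ adds any multiple of $[T]$ to $[G]$ without changing the genus. The level of a $\mathrm{Spin}^c$ structure is an affine function of this multiple. By (F2) it is constant whenever the corresponding summand is nonzero.

## 3 A construction related to Heegaard diagrams

**Lemma 3.1.** *Let $(M',\gamma')$ be the decomposition of $(M,\gamma)$ along a good surface $S$. If $(M',\gamma')$ has a diagram with an isolated generator, then $(M,\gamma)$ has a diagram $(\Sigma,\alpha,\beta)$ with an isolated generator $\mathbf x$. Moreover, $\Sigma$ contains a copy $P$ of $S$, with $P\cap\mathbf x=\emptyset$ and $P\cap\partial\Sigma=V$, such that*
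$$S=(P\times\{0\})\cup(A\times[0,1])\cup(B\times[-1,0]).\tag{4}$$

*Proof.* Let $(\Sigma',\alpha,\beta)$ be a diagram for $(M',\gamma')$ with an isolated generator $\mathbf x$.

**Step 1: Drawing $S_\pm$ on $\Sigma'$.** Slide $S_+$ so that it meets $\partial R'_+$ exactly in $B$, and slide $S_-$ so that it meets $\partial R'_-$ exactly in $A$. These copies of $A$ and $B$ are disjoint in $\partial\Sigma'$.

Since $S$ is good, $S_+$ is a regular neighborhood of $B\cup e_+$, where $e_+$ is a union of disjoint arcs with ends on $B$. Isotope these arcs off the surgery disks in $R'_+$, so that $e_+\subset\Sigma'-\beta$. In the same way, $S_-$ is a regular neighborhood of $A\cup e_-$, with $e_-\subset\Sigma'-\alpha$.

At each crossing of $e_+$ with $e_-$, attach a small tube to $\Sigma'$ that carries $e_+$ over $e_-$. Add a meridian of the tube to $\alpha$. Add to $\beta$ a curve that runs over the tube beside $e_+$ and returns underneath it. This is a stabilization. We still have $e_+\cap\beta=e_-\cap\alpha=\emptyset$, and the isotopy classes of $e_\pm$ in $R'_\pm$ are unchanged.

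Now shrink $S_\pm$ to thin neighborhoods. Then $S_\pm=P_\pm\times\{\pm1\}$, where $P_+$ and $P_-$ are disjoint subsurfaces of $\Sigma'$ such that

- $P_+$ misses $\beta$, and meets $\alpha$ in arcs with ends on $A$;
- $P_-$ misses $\alpha$, and meets $\beta$ in arcs with ends on $B$.

**Step 2: Gluing.** Both $P_+$ and $P_-$ are copies of $S$. Identify them, and call the resulting surface $\Sigma$ and their common image $P$. In $\Sigma$ we have $\alpha\cap B=\beta\cap A=\emptyset$. The points of $\alpha\cap\beta$ outside $P$ are exactly those of the old diagram, so $\mathbf x$ is still a generator.

Cut $\Sigma\times[-1,1]$ along the surface (4). The block $P\times[-1,0]$ stays attached to the rest along $A$, and the block $P\times[0,1]$ stays attached along $B$. So we get back $\Sigma'\times[-1,1]$, and the two sides of the cut become $P_\pm\times\{\pm1\}$. Also, $\partial\Sigma$ is obtained from $\partial\Sigma'$ by deleting $A\cup B$ and rejoining the ends, just as $\gamma$ is obtained from $\gamma'$. Hence $(\Sigma,\alpha,\beta)$ is a diagram for $(M,\gamma)$, and (4) holds.

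**Step 3: Finger moves.** Choose a graph in $P$ with vertex set $V$ onto which $P$ deformation retracts. For each edge take two parallel copies $\ell$ and $\bar\ell$, with opposite orientations. Let each start at a vertex and stop just short of its other end, after its last crossing with $\alpha\cup\beta$. Apart from their starting points, these arcs are disjoint and lie in the interior of $P$.

Push $\beta$ along each arc and off its free end, so that $\beta$ misses all the arcs. In $\Sigma'$ this isotopy is supported in $P_-$, which misses $\alpha$. So it changes the old diagram only by a diffeomorphism, and everything said above remains true.

**Step 4: The generator $\mathbf x$ is isolated in $\Sigma$.** Let $D\ge0$ be a domain joining $\mathbf x$ and $\mathbf y$.

The function $D$ vanishes at both ends of each arc of $A$, and $A$ misses $\beta$. So $\partial_\alpha D$ has intersection number zero with $A$. It misses $B$, so it has intersection number zero with $\partial P$. Thus $|\mathbf y\cap P|=|\mathbf x\cap P|=0$. It follows that $\mathbf y$ is a generator of the old diagram, and that $\partial_\alpha D$ has constant multiplicity along each arc of $\alpha\cap P$.

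For a path $\lambda$ in $P$, let $a(\lambda)$ be the sum of the jumps of $D$ at the points where $\lambda$ crosses $\alpha$. By the previous paragraph, $a(\lambda)$ is invariant under homotopy rel endpoints.

The arcs $\ell,\bar\ell$ start on $\partial\Sigma$ and miss $\beta$. So $a(\ell)$ and $a(\bar\ell)$ are values of $D$, and are nonnegative. Since $a(\bar\ell)=-a(\ell)$, both are zero. Hence $a$ vanishes on every path with both ends in $V$. We may therefore define functions on $P$ by
$$D_+(p)=a(\text{any path from $V$ to $p$}),\qquad D_-=D-D_+ .$$

The function $D_+$ jumps only across $\alpha$, the function $D_-$ jumps only across $\beta$, and both vanish on $V$. So $D_+=0$ on $B$ and $D_-=0$ on $A$. Consequently $D_+=D$ on $A$ and $D_-=D$ on $B$. Since $\alpha\cap P$ consists of arcs, every component of $P-\alpha$ meets $\partial P$, and so $D_+\geq0$. Similarly $D_-\ge0$.

Define $D'$ on $\Sigma'$ to be $D_\pm$ on $P_\pm$, and $D$ elsewhere. By the boundary values just found, $D'$ is a nonnegative domain. It has the same jumps across $\alpha$ as $D$, so it joins $\mathbf x$ and $\mathbf y$. Since $\mathbf x$ is isolated in $\Sigma'$, we get $D'=0$, and hence $D=0$. ∎

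## 4 Some constructions related to taut sutured manifolds

Throughout this section $M$ is a submanifold of $Z$.

For a curve system $b$ that is null-homologous in $M$, let $m(b)$ be the largest Euler characteristic of a surface with boundary $b$. It is at most the number of components of $b$. A surface attaining it is called *maximal*. Maximal surfaces are incompressible, since compressing and then discarding any closed component raises $\chi$.

**Definition 4.1.** A sutured manifold $(M,\gamma)$ is *taut* if $M$ is irreducible and $\chi(R_+)=\chi(R_-)=m(\gamma)$.

This is a variant of the usual definition. Each component of a taut sutured manifold is taut, because $m$ is additive over components and $\chi(R_\pm)\le m(\gamma)$ always holds.

Let $n\gamma$ denote $n$ parallel copies of $\gamma$, lying in $R_+$ close to $\gamma$.

**Lemma 4.2.** *Let $(M,\gamma)$ be connected and taut. Let $c$ be a curve system that is transverse to $\gamma$ and null-homologous in $M$. Then for some $n\ge1$,*
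$$m(c+(n+1)\gamma)\le m(c+n\gamma)+m(\gamma).$$

*Proof.* It suffices to show that the integers $m(c+n\gamma)-n\,m(\gamma)$ are bounded above.

Let $N\subset\partial M$ be a thin collar on the left of $c$, with oriented boundary $c\cup\bar c$. Take maximal surfaces bounded by $c+n\gamma$ and by $\bar c$, positioned as in (T1). Their sum contains no sphere, since a sphere would contain a disk of one of the surfaces bounded by a circle of intersection. Discarding the closed components of the sum, we get a surface $T$ with
$$\partial T=\partial N+n\gamma,\qquad \chi(T)\ge m(c+n\gamma)+m(\bar c).\tag{5}$$

Let $\eta$ be the sum of the characteristic functions of $N$ and of the $n$ nested copies of $R_+$ bounded by $n\gamma$. After rounding corners, $\partial T$ is the disjoint union of the curve systems $b_j=\partial\{\eta\ge j\}$. Up to isotopy,
$$b_1=\partial(R_+\cup N),\qquad b_2=\dots=b_n=\gamma,\qquad b_{n+1}=\partial(R_+\cap N),$$
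and all other $b_j$ are empty.

By (T3), $T$ is null-homologous rel boundary. So there is a locally constant integer function on $M-T$ that goes up by $1$ across $T$. Let $T_j$ be the union of the components of $T$ separating the values $j-1$ and $j$. On each component $\partial_k$ of $\partial M$, this function differs from $\eta$ by a constant $s_k$. Thus $\partial T_j\cap\partial_k=b_{j-s_k}\cap\partial_k$.

Put $J_j=\{k\mid 2\le j-s_k\le n\}$, and call $j$ *exceptional* if $j-s_k\in\{1,n+1\}$ for some $k$. If $j$ is not exceptional, add to $T_j$ a pushed-in copy of $R_+\cap\partial_k$ for each $k\notin J_j$. The result is a surface whose boundary is isotopic to $\gamma$, so tautness gives
$$\chi(T_j)\le\sum_{k\in J_j}\chi(R_+\cap\partial_k).$$

There are at most two exceptional values of $j$ for each $k$. For these, the inequality fails by at most a constant independent of $n$, because $\chi(T_j)$ is at most the number of components of $\partial T_j$. Each $k$ lies in exactly $n-1$ of the sets $J_j$. Summing over $j$ gives $\chi(T)\le(n-1)\,m(\gamma)+C$, with $C$ independent of $n$. Together with (5), this is the required bound. ∎

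**Construction 4.3.** In the situation of Lemma 4.2, suppose that every component of $c$ meets $\gamma$, and take $n$ as in the lemma. Choose a point on each component of $\gamma-c$, and near it push a short stretch of the $n$ strands of $n\gamma$ across $\gamma$. This isotopes $c+n\gamma$ to a curve system $b$. Let $S$ be any maximal surface bounded by $b$.

**Lemma 4.4.** *The surface $S$ is good, and the decomposition $(M',\gamma')$ along $S$ is taut.*

*Proof.* Every component of $c+n\gamma$ contains a component of $n\gamma-c$, so every component of $b$ meets $\gamma$. Thus $S$ is good.

The manifold $M'$ is irreducible, because a ball in the interior of $M$ cannot contain a component of $S$.

The new crossings with $\gamma$ are between strands running in the same direction, so resolving them restores $n+1$ parallel strands. Hence $\gamma'=b+\gamma$ is isotopic in $\partial M$ to $c+(n+1)\gamma$. A surface in $M'$ bounded by $\gamma'$ is also a surface in $M$. By Lemma 4.2 and (1), its Euler characteristic is at most $\chi(S)+\chi(R_\pm)=\chi(R'_\pm)$. ∎

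**Proposition 4.5.** *If $(M,\gamma)$ is taut and $M$ is a handlebody, then $(M,\gamma)$ has a diagram with an isolated generator.*

*Proof.* Define the *index* of a properly embedded disk $E$ to be $w(E)=\frac12|\partial E\cap\gamma|-1$. Let $\mathcal E=E_1\cup\dots\cup E_g$ be a *meridian system*, that is, a union of disjoint disks cutting $M$ into one ball. Each $E_i$ meets $\gamma$, since $R_\pm$ are incompressible. So $w(E_i)\ge0$. We induct on the total index $W=\sum w(E_i)$.

Suppose $W=0$. Decomposing along $\mathcal E$ gives a ball with some number $k\ge1$ of sutures, and these bound $k$ disjoint disks. Joining these disks by one band across each $E_i$ gives a surface in $M$ with boundary $\gamma$ and Euler characteristic $k-g$. Since $m(\gamma)=\frac12\chi(\partial M)=1-g$, we have $k=1$. Now apply Lemma 3.1.

Suppose $W>0$, say $w(E_1)>0$. Apply Construction 4.3 to a parallel copy $c$ of $\partial E_1$, keeping $c$ and the chosen points away from $\mathcal E$. By (T3), $[S]=[E_1]$. By (T1), we may assume that $S\cap\mathcal E$ consists of arcs. These arcs cut $\mathcal E$ into disks in $M'$, which we call *pieces*. We make three observations.

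(a) *The indices of the pieces in $(M',\gamma')$ add up to $W$.* If $\partial E_i$ meets $\gamma$ in $2k$ points, then it meets $\partial S$ in $2nk$ points and $\gamma'$ in $2(n+1)k$ points. So $E_i$ has $nk+1$ pieces, whose total index is $(n+1)k-(nk+1)=w(E_i)$.

(b) *Every piece has nonnegative index.* Consider an arc of $\partial E_i$ between consecutive points of $\partial S$. Either it crosses $\gamma$, or it lies in $R_+$ and leaves some strand of $n\gamma$ on the left side of that strand. In the second case it crosses the pushed-off copy of $A$. In both cases it meets $\gamma'$.

(c) *The pieces cut $M'$ into balls.* The components of $S$ cut along $\mathcal E$ are $\pi_1$–injective in $S$, hence in $M$. They lie in the ball obtained by cutting $M$ along $\mathcal E$, so they are disks.

Form the graph whose vertices are these balls and whose edges are the pieces. By the count in (a), $E_1$ has a piece $E$ of positive index. The edge $E$ is not a loop. Otherwise some closed curve disjoint from $S$ would meet $E_1$ exactly once, contrary to $[S]=[E_1]$. So some maximal forest of the graph contains $E$.

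By (c), each component of $M'$ is a handlebody, and its pieces outside the forest form a meridian system for it. By (a) and (b), this system has total index at most $W-w(E)<W$. Lemma 4.4, the induction hypothesis and Lemma 3.1 finish the proof. ∎

**Proposition 4.6.** *Every taut sutured manifold $(M,\gamma)$ in $Z$ has a diagram with an isolated generator.*

*Proof.* We may assume that $M$ is connected, and we induct on $h(M)$. By Proposition 4.5 we may also assume that $M$ is not a handlebody.

Cut $M$ along a union $\mathcal E$ of disjoint disks into parts with incompressible boundary. Some part $X$ is not a ball. Since $X$ is irreducible, $\partial X$ contains no sphere. The image of $H^1(X)\to H^1(\partial X)$ has rank $\frac12b_1(\partial X)>0$, so some class in $H^1(X)$ is nonzero on a component $Q$ of $\partial X$. Since we cut only along disks, this class extends to a class $u\in H^1(M)$.

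Let $c$ be a curve system dual to $u|_{\partial M}$, isotoped so that each of its components meets $\gamma$. Construction 4.3 gives an incompressible surface $S$, which is dual to $u$ by (T3). By Lemmas 4.4 and 3.1, it is enough to show that $h(M'')<h(M)$ for each component $M''$ of $M'$.

Take a family of $h(M'')$ closed surfaces in $M''$ as in (T2). They are incompressible in $M$, since $S$ is. They are pairwise non-parallel in $M$, since a product region between two of them cannot contain a component of $S$. The class $u$ vanishes on each of them, since they miss $S$.

By (T1) we can isotope the family off $\mathcal E$. It then misses a copy of $Q$ pushed slightly into $X$. This copy is incompressible in $M$, and it is parallel to no member of the family because $u|_Q\ne0$. Hence $h(M)\ge h(M'')+1$. ∎

## 5 Proof of the main theorem

*Proof of Theorem 1.1.* Put $g=(|L|-\chi(L))/2$. By (F2) and (3), $\widehat{HFK}(Z,L,i)=0$ for $i>g$. We show that $\widehat{HFK}(Z,L,g)$ has positive rank.

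First suppose that $Z-L$ is irreducible. Let $F$ be a Seifert surface with $\chi(F)=\chi(L)$. Let $Z(F)$ be the exterior of $F\times[-1,1]$, with sutures $\partial F\times\{0\}$. It is irreducible, since a ball in $Z-L$ cannot contain a component of $F$. Any surface bounded by its sutures is a Seifert surface for $L$, and $R_\pm\cong F$. So $Z(F)$ is taut, and Proposition 4.6 applies to it.

Let $(Y,K,G)=(\kappa(Z),\kappa(L),\kappa(F))$. The surface $G$ is good in $Y(K)$, with $A$ and $B$ single arcs, and decomposing along it gives the sutured exterior $Y(G)$ of $G$. The middle sphere of each tube meets $Y(G)$ in a disk whose boundary crosses the suture twice. Decomposing along these disks gives $Z(F)$. Two applications of Lemma 3.1 now give a diagram for $Y(K)$ with an isolated generator $\mathbf x$, in which $G$ has the form (4).

Since $\mathbf x$ misses $P$, the field $v_{\mathbf x}$ is vertical along $G$. So $v_{\mathbf x}^\perp|_G$ is pulled back from $T\Sigma|_P$. The meridional field $\mu$ points to the same side of $G$ all along $\partial G$. Seen in $\Sigma$, it therefore enters $P$ across one of the arcs $A,B$ and leaves across the other.

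The surface $P$ is a collar of the entrance arc with $2g$ bands attached. So $\mu$ extends over $P$ with one saddle for each band and no other zeros, and the Euler number in (2) is $-2g$. Thus $\mathbf x$ spans a summand $\mathbb Z$ at level $\pm g$. By (F1), $\widehat{HFK}(Z,L,g)$ has positive rank.

Now let $L$ be arbitrary. Every sphere in $Z$ separates, so the prime decomposition of the link exterior gives
$$Z=Z_0\#Z_1\#\cdots\#Z_r,\qquad L=L_1\sqcup\dots\sqcup L_r.$$
Here the $Z_j$ are homology spheres, and for $j\geq 1$ the link $L_j\subset Z_j$ has irreducible complement.

The pair $(\kappa(Z),\kappa(L))$ is the connected sum of the pairs $(\kappa(Z_j),\kappa(L_j))$, an unknot in $Z_0$, and $r-1$ unknots in $S^2\times S^1$. Indeed, the $r-1$ tubes joining different $L_j$ perform the connected sum of the knots, and the original necks between $Z_1,\dots,Z_r$ become the summands $S^2\times S^1$.

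By (F3) and the irreducible case, $\widehat{HFK}(Z,L)$ has positive rank at level $\frac12\big(|L|-\sum\chi(L_j)\big)$. A disjoint union of Seifert surfaces for the $L_j$ is a Seifert surface for $L$, so this level is at least $g$. By the upper bound it equals $g$.

Finally, $g=0$ exactly when $L$ bounds a surface of Euler characteristic $|L|$, that is, a union of disjoint disks. ∎
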